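\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{col}[thm]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\um}{\underline m}
\newcommand{\one}{\mathbf 1}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\title{Eigenvector Statistics of Large-Dimensional Sample Covariance Matrices with Test Functions of Low Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

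\begin{document}
\maketitle

\begin{abstract}
We consider the statistics $\tr\{f(S)B\}$, where $S$ is a sample covariance matrix based on $n$ observations of dimension $O(n)$ and $B$ is a deterministic symmetric matrix. The entries have a finite fourth moment, and the population covariance is only assumed to have bounded norm. For every $\alpha>0$ and every compactly supported $f\in C^{1,\alpha}$ we prove
\[
 \Var\tr\{f(S)B\}\le C_f\,\|B\|_F^2/n .
\]
We also prove a joint central limit theorem on this scale, with explicit covariance, for finitely many test functions and arbitrary weights. In this generality the moment condition is necessary and the H\"older threshold is sharp: asymptotic normality fails for a Lipschitz function, and tightness fails in every H\"older class of exponent below one. For smooth test functions we obtain a deterministic center and the bias. We apply the results to prediction variance and to the Frobenius loss of non-analytic shrinkage rules.
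\end{abstract}

\noindent\textbf{Keywords:} Sample covariance matrix, eigenvectors, weighted spectral statistics, variance inequality, regularity of test functions

\noindent\textbf{Mathematics Subject Classification (2020):} 60B20, 62H10

\section{Introduction}

Many multivariate procedures transform the eigenvalues of a sample covariance matrix and keep its eigenvectors. Let $S=n^{-1}\Sigma^{1/2}ZZ^\top\Sigma^{1/2}$, where $Z$ is a $p\times n$ matrix of independent standardized entries. When $p$ is comparable to $n$, the linear spectral statistic $\tr f(S)$ obeys a central limit theorem (CLT) for analytic $f$ \citep{BS04}. The accuracy of such a procedure also depends on the eigenvectors. It is measured by weighted statistics
\[
 \tr\{f(S)B\}=\sum_{i=1}^pf(\lambda_i)\,u_i^\top Bu_i ,
\]
where $(\lambda_i,u_i)$ are the eigenpairs of $S$ and $B$ is deterministic. Their first-order limits for $B=g(\Sigma)$ were found by \citet{LP11}.

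Our starting point is the joint CLT of \citet{LLW} for several pairs $(f_a,g_a(\Sigma))$. It assumes analytic test functions, a Gaussian fourth moment, a finite moment of order $4+\delta$, and a convergent population spectrum bounded away from zero. Extending the rank-one theorem of \citet{BMP}, \citet{HYH} treated a general fourth moment and a weight of any rank. Their test functions are analytic, and the nonzero eigenvalues of $B$ and $\Sigma$ are bounded away from zero and infinity. For arbitrary $B$, \citet{SD} showed that weighted resolvent traces at a fixed distance from $[0,\infty)$ lie within $O_{\PP}(\|B\|_F/\sqrt n)$ of their deterministic equivalents.

Non-analytic functions have been treated for special weights. For $B=I_p$, \citet{NY} proved a CLT for $f\in C^3$ under a fourth-moment condition. \citet{LSX} reached $C^2$, and mesoscopic scales, under stronger moment and spectral assumptions. For $\Sigma=B=I_p$, \citet{Shc} covered the Sobolev spaces $H^s$ with $s>3/2$, which embed in $C^{1,\alpha}$ for small $\alpha$. For rank-one $B$, \citet{Yang} covered $C^{1,\alpha}$ with deterministic centering. He assumed $8+\delta$ moments, $p/n$ away from one, and regularity of all edges and bulk components of the spectrum. For Wigner matrices, weighted statistics were studied by \citet{CES}. Unweighted ones are known to allow rougher functions under stronger conditions on the entries \citep{SW,LS}.

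We prove a joint CLT for $C^{1,\alpha}$ test functions, with any $\alpha>0$, that holds for all weights and all bounded population matrices under a finite fourth moment. A logarithmic modulus of continuity of $f'$ is in fact enough. The main step is a finite-sample variance bound. Bounds of this form are usually derived from a Poincar\'e inequality for the entries, whereas our entries may be discrete or heavy-tailed. A spiked example shows that the CLT does not extend to Lipschitz functions. For rough functions we center at the expectation. We obtain a deterministic center for $C^{14}$ functions, which suffices to recover the CLTs of \citet{LLW}.

The difficulty is to control the resolvent down to spectral scales near $1/n$. With four moments and an irregular population spectrum, one observation can create a resonance, and the Taylor expansion in a single entry then breaks down. We stop the expansion at a scale that depends on the spectral position. The resulting bound involves only the unperturbed matrix, so it can be summed in the Efron--Stein inequality. We count the resonances by a second-moment argument, and absorb their cost by splitting $B$ according to the size of its eigenvalues. No local law is used.

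Several surrounding steps are standard. We use the leave-one-out expansions of \citet{BS04} and the characteristic function method of \citet{LyP}. We extend the CLT by a variance bound as in \citet{Shc}, working scale by scale as in \citet{SW}. The bias is treated as in \citet{HT} and \citet{NY}. The limiting kernels are written in the form introduced by \citet{LLW}.

Section~\ref{sec:main} contains the theorems and the examples showing sharpness. Two applications follow in Section~\ref{sec:app}, and the proofs are in Section~\ref{sec:proofs}.

\section{Main Results}\label{sec:main}

\subsection{Preliminaries}

Write $T=\Sigma^{1/2}$, $G(z)=(S-z)^{-1}$ and $\av M=n^{-1}\tr M$. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$, and $\circ$ is the entrywise product. Fix $K\ge1$. Our assumptions are the following.
\begin{itemize}[leftmargin=1.2cm]
\item[($H_1$)] The entries $Z_{jk}$ are real and i.i.d., with a law not depending on $n$, mean zero, variance one and finite fourth moment. Put $\kappa=\E Z_{11}^4-3$.
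\item[($H_2$)] $\Sigma$ is deterministic, real and nonnegative definite, with $\|\Sigma\|\le K$.
\item[($H_3$)] $p\le Kn$.
\item[($H_4$)] Each weight $B=B_n$ is deterministic, real and symmetric, with $\sup_n\|B\|_F<\infty$.
\end{itemize}
The bound in $(H_4)$ is only a normalization. Population weights correspond to $B=n^{-1/2}g(\Sigma)$.

For $z=x+i\eta\in\C^+$, the Marchenko--Pastur equation
\begin{equation}\label{eq:MP}
 z=-1/\um+\av{\Sigma(1+\um\Sigma)^{-1}}
\end{equation}
has exactly one solution $\um=\um(z)$ in $\C^+$. This solution is the Stieltjes transform of a probability measure on $[0,\infty)$; see \citet{BSbook}. Set
\[
 b=-z\um,\qquad \Pi=(b\Sigma-z)^{-1},\qquad q=b\Sigma\Pi,\qquad D(z,z')=1-\av{q(z)q(z')},
\]
extended to the lower half-plane by conjugation. Then $1/b=1+\av{\Sigma\Pi}$, $\im b\le0$ on $\C^+$, and $\|\Pi\|\le1/\eta$. The function $\Pi$ is the Stieltjes transform of a nonnegative matrix-valued measure $P_n$. The deterministic center is
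\[
 \Theta_n(f,B)=\int f(x)\tr\{BP_n(dx)\}.
\]
The imaginary part of \eqref{eq:MP} gives $1-\av{qq^*}=\eta|\um|^2/\im\um\ge\eta|\um|$. Also $|\um|^{-1}\le|z|(1+K^2/\eta)$. Hence, on bounded sets,
\begin{equation}\label{eq:D}
 |D(z,z')|\ge c\min(|\im z|,|\im z'|)^2 .
\end{equation}

For a real function $f\in C^1_c(\R)$, let
\[
 \omega_f(t)=\sup_{|x-y|\le t}|f'(x)-f'(y)|,\qquad
 [f]=\int_0^1\omega_f(t)\log^5(e/t)\,\frac{dt}t .
\]
Our class of test functions is $\mathcal F=\{f\in C_c^1(\R):[f]<\infty\}$. It contains $C_c^{1,\alpha}(\R)$ for every $\alpha>0$ and is closed under products. Under $(H_1)$--$(H_3)$, $\|S\|$ is below a fixed constant with probability tending to one \citep{BSbook}. In limit theorems, a function without compact support can therefore be replaced by a cut-off version.

\subsection{Variance inequality and joint central limit theorems}

For a weight $B$, define
\[
 d_B(z)=\frac{b^2\av{\Sigma\Pi B\Pi}}{D(z,z)},\qquad w_B(z)=-T\Pi(bB+zd_B)\Pi T .
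\]
Write $w=w_B(z)$, and let primes denote the same quantities for a second pair $(z',B')$. The mean and covariance kernels are
\begin{align*}
 \mu_B(z)&=-\frac{\av{qw}}{D(z,z)}-\kappa\av{q\circ w},\\
 \Gamma_{B,B'}(z,z')&=\frac{2\av{ww'}}{D(z,z')}+\frac{2\av{wq'}\av{qw'}}{D(z,z')^2}+\kappa\av{w\circ w'} .
\end{align*}
They depend on $n$ and need not converge. We therefore write $X_n\approx N(0,V_n)$ if $V_n$ is bounded and $\E e^{it^\top X_n}-e^{-t^\top V_nt/2}\to0$ for every $t$. This implies weak convergence along every subsequence on which $V_n$ converges.

\begin{thm}[Weighted resolvent CLT]\label{thm:res}
Assume $(H_1)$--$(H_4)$ and put $Y_n^B(z)=\sqrt n\,[\tr\{B(G-\Pi)\}-\mu_B(z)]$. For fixed nonreal $z_1,\dots,z_r$, the variables $Y_n^{B_a}(z_a)$ have means tending to zero. Their real and imaginary parts are jointly asymptotically normal in the sense above. The covariance is determined by the bilinear kernel $n\Gamma$ and the relation $\overline{Y_n^B(z)}=Y_n^B(\bar z)$.
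\end{thm}

The next theorem is what allows us to leave the analytic class.

\begin{thm}[Variance inequality]\label{thm:var}
Assume $(H_2)$ and $(H_3)$. Let the $Z_{jk}$ be real and independent, with mean zero, variance one and $\E Z_{jk}^4\le\nu$. There is $C=C(K,\nu)$ such that, for all $n\ge2$, all real symmetric $B$ and all $f\in\mathcal F$ supported in $[-K,K]$,
\[
 \Var\tr\{f(S)B\}\le C\,[f]^2\,\|B\|_F^2/n .
\]
\end{thm}

In place of contour integrals we use Stieltjes inversion. For $h$ analytic off the real axis, put
\[
 \cJ_f^\epsilon[h]=\frac1{2\pi i}\int f(x)\{h(x+i\epsilon)-h(x-i\epsilon)\}\,dx .
\]

\begin{thm}[CLT for weighted spectral statistics]\label{thm:clt}
Assume $(H_1)$--$(H_4)$.
\begin{enumerate}[label=(\roman*)]
\item Let $f_1,\dots,f_r\in\mathcal F$. The limits
\[
 V_{n,aa'}=\lim_{\epsilon\downarrow0}\,(\cJ^\epsilon_{f_a}\otimes\cJ^\epsilon_{f_{a'}})[n\Gamma_{B_a,B_{a'}}]
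\]
exist uniformly in $n$, and
\[
 \sqrt n\,\bigl(\tr\{f_a(S)B_a\}-\E\tr\{f_a(S)B_a\}\bigr)_{a=1}^r\approx N(0,V_n).
\]
The matrix $V_n$ may be singular.
\item If $f\in C_c^{14}(\R)$, then
\[
 \E\tr\{f(S)B\}=\Theta_n(f,B)+\lim_{\epsilon\downarrow0}\cJ_f^\epsilon[\mu_B]+o(n^{-1/2}).
\]
\end{enumerate}
\end{thm}

\begin{col}[Population weights]\label{col:pop}
Assume $(H_1)$--$(H_3)$, and that $\kappa=0$ or $\Sigma$ is diagonal. Suppose that $p/n\to y>0$ and that the spectral distribution of $\Sigma$ converges weakly to $H$. Let $g_1,\dots,g_r$ be bounded real functions that are $H$-almost everywhere continuous.
\begin{enumerate}[label=(\roman*)]
\item For $f_a\in\mathcal F$, the statistics $\tr\{f_a(S)g_a(\Sigma)\}$, centered at their means, have a joint Gaussian limit.
\item Let a compact set $\mathcal K\subset\R$ contain the support of $P_n$ for large $n$, and contain the spectrum of $S$ on an event $E_n$ with $\PP(E_n)\to1$. Then the processes $\one_{E_n}\tr\{g_a(\Sigma)(G-\Pi)\}$ converge jointly in distribution, for the topology of locally uniform convergence on $\C\setminus\mathcal K$, to Gaussian analytic processes.
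\end{enumerate}
\end{col}

For $\kappa=0$, part (ii) contains the main theorem of \citet{LLW}, and the limits of our kernels are theirs.

\begin{proposition}[Sharpness]\label{prop:sharp}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let the entries be Gaussian, $p=\lfloor n/4\rfloor$, $\Sigma=I_p+2e_1e_1^\top$ and $B=e_1e_1^\top$. There is a compactly supported Lipschitz $f$ such that $\sqrt n\tr\{f(S)B\}$ is not asymptotically normal under any deterministic centering. For each $\alpha\in(0,1)$ there is a compactly supported $\alpha$-H\"older $f$ such that no deterministic centering makes it tight.
\item Suppose that $(H_1)$ holds except that $\E Z_{11}^4=\infty$. For $\Sigma=B=e_1e_1^\top$ and some $f\in C_c^\infty(\R)$, no deterministic centering makes $\sqrt n\tr\{f(S)B\}$ tight.
\end{enumerate}
\end{proposition}

This sharpness concerns the statement for all weights; particular weights may allow rougher functions. We do not decide whether Theorem~\ref{thm:clt}(i) holds for all of $C_c^1(\R)$, and the index $14$ is not optimized.

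\section{Applications}\label{sec:app}

We return to the two problems considered by \citet{LLW}, assuming only $(H_1)$--$(H_3)$. The function $h\in\mathcal F$ below is deterministic. It may, for example, be a continuously differentiable spline with knots inside the spectrum.

\subsection{Variance component of prediction risk}

Let $X=TZ$ be the design and $\mathbf y=X^\top\boldsymbol\beta+\boldsymbol\varepsilon$. The noise is centered, independent of $X$, and has covariance $\sigma^2I_n$. The variance component of the prediction risk of $n^{-1}h(S)X\mathbf y$ is $R_h=\sigma^2n^{-1}\tr\{Sh(S)^2\Sigma\}$. Theorem~\ref{thm:clt}, applied to the pair $(xh(x)^2,n^{-1/2}\Sigma)$, gives
\[
 n(R_h-\E R_h)\approx N(0,\sigma^4V_n).
\]

\subsection{Frobenius loss of shrinkage estimators}

The loss $L_h=\|h(S)-\Sigma\|_F^2$ equals $\tr h(S)^2-2\tr\{h(S)\Sigma\}+\tr\Sigma^2$. By Theorem~\ref{thm:var}, its variance is bounded uniformly in $n$. Theorem~\ref{thm:clt}, applied to the pairs $(h^2,n^{-1/2}I_p)$ and $(h,n^{-1/2}\Sigma)$, gives
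\[
 L_h-\E L_h\approx N(0,\,V_{n,11}-4V_{n,12}+4V_{n,22}).
\]

\section{Proofs}\label{sec:proofs}

After a truncation step, we prove Theorems~\ref{thm:res} and~\ref{thm:var} independently of each other. Together they give Theorem~\ref{thm:clt}. In Sections~\ref{sec:trunc} and~\ref{sec:var}, the constants in $\lesssim$ and $\asymp$ depend only on $K$ and $\nu$. Elsewhere they may depend on the other fixed data.

\subsection{Notation and truncation}\label{sec:trunc}

Let $Z_k$ be the $k$th column of $Z$, and let $\E_k$ integrate over this column. Put
\[
 t_j=Te_j,\quad v_k=n^{-1/2}TZ_k,\quad G_k=(S-v_kv_k^\top-z)^{-1},\quad W_k=1+v_k^\top G_kv_k,\quad\beta_k=1/W_k .
\]
For $z=x+i\eta\in\C^+$ and $y\in\C^p$, we use the following standard relations without comment:
\begin{gather*}
 G=G_k-\beta_kG_kv_kv_k^\top G_k,\qquad Gv_k=\beta_kG_kv_k,\qquad\beta_k=1-v_k^\top Gv_k,\qquad|\beta_k|\le|z|/\eta,\\
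 |\tr\Sigma(G-G_k)|\le K/\eta,\qquad\eta|Gy|^2=\im y^*Gy,\qquad\eta\int_\R|Gy|^2dx=\pi|y|^2 .
\end{gather*}
For $M$ independent of $Z_k$, the form $Q_k(M)=v_k^\top Mv_k-\av{\Sigma M}$ satisfies
\begin{equation}\label{eq:Q}
 \E_kQ_k(M)=0,\qquad\E_k|Q_k(M)|^2\lesssim n^{-2}\|TMT\|_F^2 .
\end{equation}

Let $\chi$ be an even smooth cutoff, equal to one on $[-1/4,1/4]$ and supported in $[-1/2,1/2]$. For $f\in\mathcal F$ supported in $[-K,K]$, set
\[
 \tilde f(x+i\eta)=\chi(\eta)\bigl[f(x)+\tfrac i2\{f(x+\eta)-f(x-\eta)\}\bigr],\qquad\psi_f=\tfrac2\pi\bar\partial\tilde f .
\]
The Helffer--Sj\"ostrand formula, direct differentiation and the bound $\|f\|_\infty\lesssim\omega_f(1/4)$ give
\begin{equation}\label{eq:HS}
 f(\lambda)=\re\int_0^{1/2}\!\!\int\frac{\psi_f(x+i\eta)}{\lambda-x-i\eta}\,dx\,d\eta,\qquad
 |\psi_f(x+i\eta)|\lesssim\omega_f(\eta)\one_{|x|\le K+1}.
\end{equation}

\begin{lemma}\label{lem:trunc}
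In the setting of Theorem~\ref{thm:var}, let $\tau=\max_{j,k}\E Z_{jk}^4\one(|Z_{jk}|>\sqrt n)$. There is a matrix $\hat Z$ with independent standardized entries, identically distributed if those of $Z$ are, such that $|\hat Z_{jk}|\le\sqrt n$ and $\E|\hat Z_{jk}-Z_{jk}|^4\lesssim\tau$. The corresponding $\hat S$ and $\hat G$ satisfy
\[
 \E|\tr B\{f(S)-f(\hat S)\}|^2\lesssim\frac{\tau[f]^2\|B\|_F^2}n,\qquad
 \E|\tr B(G-\hat G)|^2\lesssim\frac{\tau\|B\|_F^2}{n\eta^4}.
\]
\end{lemma}

\begin{proof}
For an entry $\xi$, let $d=\E\xi^2\one(|\xi|>\sqrt n)\le\tau/n$ and $\varpi=d/(n-1+d)$. Using independent randomness, let $\hat\xi=\xi\one(|\xi|\le\sqrt n)$ with probability $1-\varpi$, and $\hat\xi=\pm\sqrt n$ otherwise. Then $\E\hat\xi^2=1$. Since $|\E\xi\one(|\xi|\le\sqrt n)|\le d/\sqrt n\le\varpi\sqrt n$, the sign can be biased so that $\E\hat\xi=0$. Moreover,
\[
 \E(|\xi|^m+|\hat\xi|^m)\one(\xi\ne\hat\xi)\lesssim\tau n^{m/2-2},\qquad m=0,2,4 .
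\]
Let $\mathcal A_k=\{Z_k\ne\hat Z_k\}$, let $y$ be either of these two columns, and let $M\succeq0$. A union bound over the differing coordinate $j$, separating $y_j$ from the other coordinates, gives
\[
 \E\one_{\mathcal A_k}|y|^2\,y^\top My\lesssim\tau\sum_j\Bigl\{M_{jj}+\frac{\tr M+pM_{jj}}n+\frac{p\tr M}{n^2}\Bigr\}\lesssim\tau\tr M .
\]
Now $|\tr B(G-G_k)|\le|Gv_k|\,|BG_kv_k|$. By the Cauchy--Schwarz inequality,
\[
 \eta\int|\tr B(G-G_k)|\,dx\le|v_k|(v_k^\top Mv_k)^{1/2},\qquad M=\pi\eta\int G_k^*B^2G_k\,dx,
\]
and $\tr M=\pi^2\|B\|_F^2$. Replace the columns one at a time, and let $\delta_k$ be the $k$th increment of $\tr Bf(S)$. It vanishes off $\mathcal A_k$. By \eqref{eq:HS} and Minkowski's inequality, its second moment given both versions of the other columns is $\lesssim\tau[f]^2\|B\|_F^2/n^2$. Finally,
\[
 \Bigl(\sum_k\delta_k\Bigr)^2\le\sum_k\delta_k^2\Bigl(1+\sum_{l\ne k}\one_{\mathcal A_l}\Bigr),\qquad\sum_l\PP(\mathcal A_l)\lesssim1 .
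\]
This proves the first bound. The second follows in the same way from $|Gv_k|\le|v_k|/\eta$ and $\|BG_k\|_F\le\|B\|_F/\eta$.
\end{proof}

Under $(H_1)$ we have $\tau\to0$. We may therefore prove all three theorems for the truncated entries.

\subsection{Proof of Theorem~\ref{thm:res}}

Let $\hat b=(1+\av{\Sigma G})^{-1}$ and $\bar\beta_k=(1+\av{\Sigma G_k})^{-1}$. Both have modulus at most $|z|/\eta$. For deterministic $B$ and $M$, put
\[
 c_k=\bar\beta_k\av{\Sigma G_kBG_k},\quad N_k=G_kBG_k-c_kG_k,\qquad
 a_k=\bar\beta_k\av{M\Sigma G_k},\quad M_k=M-a_kI_p .
\]
Then $\av{\Sigma N_k}=c_k$ and $\av{M_k\Sigma G_k}=a_k$. It follows that $Q_k(N_k)=v_k^\top G_kBG_kv_k-c_kW_k$ and $Q_k(G_kM_k)=v_k^\top G_kMv_k-a_kW_k$. Together with $\beta_k=\bar\beta_k-\bar\beta_k\beta_kQ_k(G_k)$, this gives the exact identities
\begin{equation}\label{eq:id1}
 \tr BG=\tr BG_k-c_k-\beta_kQ_k(N_k)
\end{equation}
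and $\tr M(\hat b\Sigma-S)G=\sum_k\xi_k$, where
\begin{align}
 \xi_k&=\hat b\av{M\Sigma G}-\beta_kv_k^\top G_kMv_k\notag\\
 &=-\frac{\hat b\beta_k}n\,v_k^\top G_kM_k\Sigma G_kv_k+\bar\beta_k\beta_kQ_k(G_k)Q_k(G_kM_k)-\bar\beta_kQ_k(G_kM_k).\label{eq:id2}
\end{align}
The first lemma is a version of the bound of \citet{SD} with explicit dependence on $\eta$.

\begin{lemma}\label{lem:apriori}
Uniformly over complex matrices $B$ with $\|B\|_F\le1$ and $z$ in a bounded subset of $\C^+$,
\[
 (\Var\tr BG)^{1/2}\lesssim\eta^{-5}n^{-1/2},\qquad|\E\tr B(G-\Pi)|\lesssim\eta^{-13}n^{-1/2}.
\]
\end{lemma}

\begin{proof}
We have $|c_k|\lesssim\eta^{-3}n^{-1/2}$ and $\|N_k\|_F\lesssim\eta^{-4}$. The first bound follows from \eqref{eq:Q}, \eqref{eq:id1} and the Efron--Stein inequality over columns.

Next, $\|M_k\|_F\lesssim\eta^{-2}\|M\|_F$, and the last term of \eqref{eq:id2} has mean zero. Thus $|\E\xi_k|\lesssim\eta^{-6}n^{-3/2}\|M\|_F$. Let $\tilde b=(1+\E\av{\Sigma G})^{-1}$ and $\tilde\Pi=(\tilde b\Sigma-z)^{-1}$. Then $\|\tilde\Pi\|\le1/\eta$, and the first bound gives $\E|\hat b-\tilde b|\lesssim\eta^{-7}/n$. Taking $M=B\tilde\Pi$, we get
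\[
 |\E\tr B(G-\tilde\Pi)|=|\E\tr M(\tilde b\Sigma-S)G|\lesssim\eta^{-9}n^{-1/2}.
\]
In particular, $\epsilon=z\E\av{\Sigma(G-\tilde\Pi)}$ is $O(\eta^{-9}/n)$. The number $\tilde m=-\tilde b/z$ lies in $\C^+$, has modulus at most $1/\eta$, and solves \eqref{eq:MP} with $z+\epsilon$ in place of $z$. If $|\epsilon|\le\eta/2$, uniqueness gives $\tilde m=\um(z+\epsilon)$, so $|\tilde m-\um(z)|\le4|\epsilon|/\eta^2$. If $|\epsilon|>\eta/2$, the last inequality is trivial. Hence $|\tilde b-b|\lesssim\eta^{-11}/n$ and $\|\tilde\Pi-\Pi\|_F\lesssim\eta^{-13}n^{-1/2}$.
\end{proof}

From now on the spectral parameters are fixed and nonreal. A \emph{word} is a fixed product of resolvents and deterministic matrices of bounded norm. It has \emph{order} $s\in\{0,1,2\}$ if $s$ specified deterministic factors have bounded Frobenius norm. A scalar factor of size $O(n^{-1/2})$ counts as one such factor. A word $\cW$ of order $s$ satisfies $|\av\cW|\lesssim n^{-s/2}$. For expressions of order $s$, we write $\simeq$ for equality up to $o_\PP(n^{-s/2})$.

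\begin{lemma}\label{lem:words}
Let $\|A\|_F$ be bounded, $h=bT\Pi AT$, $G'=G(z')$ and $N'=G'B'G'-(d'/b')G'$, where $d'=d_{B'}(z')$. Then $b'\av{\Sigma G'B'G'}\simeq d'/b'$, and
\begin{align*}
 b^2\av{G\Sigma GA\Sigma}&\simeq\frac{\av{qh}}{D(z,z)},&
 b^2\av{TGT\circ TGAT}&\simeq\av{q\circ h},\\
 bb'\av{N'\Sigma GA\Sigma}&\simeq-\frac{\av{hw'}}{D(z,z')}-\frac{\av{hq'}\av{qw'}}{D(z,z')^2},&
 bb'\av{TN'T\circ TGAT}&\simeq-\av{w'\circ h}.
\end{align*}
These relations remain true when one column is removed from all resolvents.
\end{lemma}

\begin{proof}
Write $v=v_k$, and let $\cW^{(k)}$ be the word $\cW$ with column $k$ removed. Since $|Z_{jk}|\le\sqrt n$, all moments of $|v|$ are bounded. By \eqref{eq:Q}, $\sqrt n|\cW^{(k)}v|$ is bounded in $L^4$ for words of order one. By H\"older's inequality, a product of forms $v^\top\cW^{(k)}v$ of total order $s\le2$ is therefore $O(n^{-s/2})$ in $L^{3/2}$.

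The difference $\tr\cW-\tr\cW^{(k)}$ is a finite sum of such products with bounded coefficients. Martingale differences satisfy $\E|\sum\delta_k|^{3/2}\lesssim\sum\E|\delta_k|^{3/2}$ \citep{vBE}. Hence $\av{\cW^{(k)}}\simeq\av\cW\simeq\E\av\cW$. For $s\le1$, \eqref{eq:Q} also gives $v^\top\cW^{(k)}v\simeq\E\av{\Sigma\cW}$, and in particular $\beta_k\simeq b$. In the expectation of a product of total order at most two, at most one form has order two. Uniform integrability lets us replace the other factors by constants and then integrate this form. So each form may be replaced by the corresponding $\av{\Sigma\cW}$.

Insert $G=\Pi+G(b\Sigma-S)\Pi$ and use the exchangeability of the columns. The term containing $b\Sigma$ cancels against the part of the term containing $S$ in which $\cW$ is replaced by $\cW^{(k)}$. For deterministic $A_2$ this leaves
\begin{equation}\label{eq:rec}
 \av{\cW GA_2}\simeq\av{\cW\Pi A_2}-b\,\E\,v^\top\Pi A_2(\cW-\cW^{(k)})G_kv .
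\end{equation}
For $\cW=G'A_1$, the last term contributes $bb'\av{\Pi'\Sigma\Pi A_2}\av{G'A_1G\Sigma}$, by Lemma~\ref{lem:apriori}. Solving first with $A_2=\Sigma$, and using \eqref{eq:D}, we obtain
\begin{equation}\label{eq:two}
 \av{G'A_1GA_2}\simeq\av{\Pi'A_1\Pi A_2}+\frac{bb'\av{\Pi'\Sigma\Pi A_2}\av{\Pi'A_1\Pi\Sigma}}{D(z,z')}.
\end{equation}
This gives the formulas for $\av{\Sigma G'B'G'}$ and $\av{G\Sigma GA\Sigma}$. It also gives
\begin{equation}\label{eq:N}
 b'\av{TN'TA_2}\simeq-\av{w'A_2},\qquad bb'\av{G'\Sigma G\Sigma}\simeq D(z,z')^{-1}-1 .
\end{equation}

Next, the rank-one formula yields
\[
 N'-N'^{(k)}=-\beta_k'\{G_k'vv^\top N'^{(k)}+N'^{(k)}vv^\top G_k'\}+\beta_k'\,\epsilon\,G_k'vv^\top G_k',
\]
where $\epsilon=\beta_k'v^\top G_k'B'G_k'v-d'/b'=o_\PP(n^{-1/2})$. Put $\Xi(A)=bb'\av{N'\Sigma GA\Sigma}$. Equation \eqref{eq:rec} with $\cW=N'\Sigma$ and $A_2=A\Sigma$, combined with \eqref{eq:N}, gives
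\[
 \Xi(A)\simeq-\av{hw'}/D(z,z')+\av{hq'}\,\Xi(I_p).
\]
The same relation holds at order one for $A=I_p$, where $h=q$. Hence $\Xi(I_p)\simeq-\av{qw'}/D(z,z')^2$, and the formula for $\Xi(A)$ follows.

Finally, Lemma~\ref{lem:apriori} with rank-one weights gives $\sum_j\E|t_j^\top(G-\Pi)At_j|^2\lesssim1/n$. In both entrywise products we may therefore replace $bTGAT$ by the diagonal part of $h$. Lemma~\ref{lem:apriori} and \eqref{eq:N} then complete the proof.
\end{proof}

We now prove the theorem. Take $d=d_B(z)=O(n^{-1/2})$ and $M=(B+d\Sigma)\Pi$. The definition of $d$ gives $b^2\av{M\Sigma\Pi}=d$. Since $b-\hat b=b\hat b\av{\Sigma(G-\Pi)}$,
\[
 \tr(B+d\Sigma)(G-\Pi)=\sum_k\xi_k+b\hat b\av{M\Sigma G}\tr\Sigma(G-\Pi).
\]
By Lemma~\ref{lem:apriori}, $b\hat b\av{M\Sigma G}-d$ is $O(n^{-3/2})$ in $L^2$. Thus
\begin{equation}\label{eq:lin}
 \tr B(G-\Pi)=\sum_k\xi_k+O_{L^1}(n^{-3/2}).
\end{equation}
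Also $\|M_k-A\|_F\to0$ in probability, where $A=M-(d/b)I_p$. For this $A$ we have $h=-w$.

Let $X=\sqrt n\sum_a\alpha_a\tr B_aG(z_a)$, with the terms occurring in conjugate pairs so that $X$ is real. Put $\Phi=e^{it(X-\E X)}$. By \eqref{eq:id1},
\[
 \Phi=\Phi_k\exp\Bigl\{-it\sqrt n\sum_a\alpha_a\beta_k(z_a)Q_k(N_{k,a})\Bigr\},
\]
where $N_{k,a}$ is $N_k$ for the pair $(z_a,B_a)$, and $\Phi_k$ has modulus one and is independent of $Z_k$. The exponent tends to zero in probability.

The variables $|nQ_k(R)|^2$, for $R$ independent of $Z_k$ with $\|R\|_F\le1$, are uniformly integrable. Indeed, the truncated entries converge in $L^4$, so each is the sum of a bounded centered variable and a centered variable of small $L^4$ norm. This splits $nQ_k(R)$ into a part bounded in $L^4$ and a part small in $L^2$.

Multiply \eqref{eq:id2} by $\Phi$ and take expectations. In the last term, use $\E\Phi_k\bar\beta_kQ_k(G_kM_k)=0$ and $|e^{iy}-1-iy|\le|y|\min(2,|y|)$. Uniform integrability gives
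\begin{align*}
 \E\Phi\xi_k=\E\,\Phi_k\Bigl\{&-\frac{b^2}n\av{G_k\Sigma G_kM_k\Sigma}+b^2Q_k(G_k)Q_k(G_kM_k)\\
 &+it\sqrt n\sum_a\alpha_a\,b\,b(z_a)Q_k(N_{k,a})Q_k(G_kM_k)\Bigr\}+o(n^{-3/2}).
\end{align*}
For $R=R^\top$ we have
\[
 n\E_kQ_k(R)Q_k(R')=2\av{R\Sigma R'\Sigma}+\kappa_n\av{TRT\circ TR'T},
\]
where $\kappa_n\to\kappa$ is the fourth cumulant of the truncated entries. Lemma~\ref{lem:words} allows us to replace $c_k$ by $d/b$ for each pair $(z_a,B_a)$, and then evaluates every trace. With $h=-w$ and \eqref{eq:lin}, the result is
\[
 \E\,\Phi\,Y_n^B(z)=it\,\E\Phi\sum_a\alpha_a\,n\Gamma_{B,B_a}(z,z_a)+o(1),
\]
uniformly for bounded $t$. At $t=0$ this says $\E Y_n^B(z)\to0$. It follows that $\phi(t)=\E\Phi$ satisfies $\phi'(t)=-t\sigma_n^2\phi(t)+o(1)$, where $\sigma_n^2=\sum_{a,a'}\alpha_a\alpha_{a'}n\Gamma_{B_a,B_{a'}}(z_a,z_{a'})$ is real and bounded. Hence $\phi(t)-e^{-t^2\sigma_n^2/2}\to0$. \qed

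\subsection{Proof of Theorem~\ref{thm:var}}\label{sec:var}

By Lemma~\ref{lem:trunc}, \eqref{eq:HS} and Minkowski's inequality, the theorem follows from an estimate at a single scale.

\begin{proposition}\label{prop:scale}
In the setting of Theorem~\ref{thm:var}, suppose $|Z_{jk}|\le\sqrt n$. Let $0<\eta\le1$ and $\ell=\log(e/\eta)$, and let $\psi$ be measurable with $|\psi|\le\one_{[-K-1,K+1]}$. Then
\[
 F=\eta\int\psi(x)\tr BG(x+i\eta)\,dx\qquad\text{satisfies}\qquad\Var F\lesssim\ell^{10}\|B\|_F^2/n .
\]
\end{proposition}

Put $L=C_1\log n$, where $C_1=C_1(K,\nu)$ is large. We shall prove that, for $n\ge n_0(K,\nu)$ and $n\eta\ge L^2$,
\begin{equation}\label{eq:goal}
 \Var F\lesssim\frac{\ell^5\|B\|_F^2}n+\frac{L^{10}\|B\|^2}{(n\eta)^2}.
\end{equation}
Let us first deduce the proposition. We always have $|F|\lesssim\eta\ell\|B\|_1\le\eta\ell\sqrt p\,\|B\|_F$. This settles the case $n<n_0$, and also the case $n\eta<L^2$, in which $L\lesssim\ell$. If $\eta\ge n^{-1/3}$, then \eqref{eq:goal} suffices as it stands. In the remaining range, again $L\lesssim\ell$. Write $B=B_++B_-$, where $B_+$ keeps the eigenvalues of modulus greater than $\sqrt n\eta\|B\|_F$. Then $\|B_+\|_1\le\|B\|_F/(\sqrt n\eta)$ and $\|B_-\|\le\sqrt n\eta\|B\|_F$. Apply the deterministic bound to $B_+$ and \eqref{eq:goal} to $B_-$.

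\paragraph{Dyadic intervals.}
Let $s_*=2^m\eta$ lie in $[C_*K,2C_*K)$, where $C_*$ is a large absolute constant, and let $J=[-s_*,s_*)$. Let $\mathcal D$ consist of the intervals $[js,(j+1)s)\subset J$ with $j\in\mathbb Z$ and $s\in\{\eta,2\eta,\dots,s_*\}$. There are $O(\ell)$ scales. The two intervals of length $s_*$ are called \emph{top} intervals. All sums over $I$ run over $\mathcal D$. Let $z_I$ be the midpoint of $I$ plus $i|I|$, and write $h_I=h(z_I)$ for any function $h$.

Suppose $h(z)=a+\int(\lambda-z)^{-1}\sigma(d\lambda)$, with $a$ real and $\sigma$ a finite positive measure. Then the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $z\in I+i|I|$, or $z=z_{I'}$ for the parent $I'$ of $I$, then $|h(z)|\asymp|h_I|$ and $|h(z)-h_I|\lesssim\im h_I$, with absolute constants.
\item $\int_I\im h(x+i\eta)\,dx\lesssim|I|\im h_I$.
\item $\sum_{I'\subseteq I,\,|I'|=s}s|h_{I'}|\lesssim\ell\,|I|\,|h_I|$ for each scale $s$.
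\item If $a=0$ and $\sigma(\R)\lesssim1$, then
\[
 \sum_I|I|\im h_I\lesssim\ell,\qquad\sum_I|I|\,|h_I|\lesssim\ell^2,\qquad|h_I|\lesssim1+\sum_{I'\supseteq I}\im h_{I'} .
\]
\end{enumerate}
Here (a) follows by integrating $|h'|\le\im h/\im z$, and (b) by comparing Poisson kernels. For (c), combine
\[
 |h_{I'}-h_I|\lesssim\int\frac{|I|\,\sigma(d\lambda)}{|\lambda-z_{I'}||\lambda-z_I|}
 \qquad\text{and}\qquad
 \sum_{I'\subseteq I,\,|I'|=s}\frac s{|\lambda-z_{I'}|}\lesssim\frac{\ell\,|I|}{|\lambda-z_I|}.
\]
In (d), each scale contributes $O(1)$ to the first sum. The second bound is (c) on the top intervals. For the third, given $\lambda$ with $|\lambda-z_I|\le s_*$, use an ancestor $I'$ with $|I'|\asymp|\lambda-z_I|$.

These facts apply to $-\beta_k$, to $\av{\Sigma G}$, and to $y^\top Gy$ for real $y$. Define
\[
 \Lambda_y(I)=\eta\int_I|BG(x+i\eta)y|^2dx,\qquad\Lambda(I)=\sum_j\Lambda_{t_j}(I).
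\]
Since $\sup_{\lambda\ge0}\int_J\eta(1+\lambda)|\lambda-x-i\eta|^{-2}dx\lesssim1$, the spectral theorem gives
\begin{equation}\label{eq:mass}
 \Lambda(J)+\sum_k\Lambda_{v_k}(J)\lesssim\|B\|_F^2 .
\end{equation}

\paragraph{A deterministic perturbation bound.}
The next lemma is proved by a stopping-time argument of Calder\'on--Zygmund type. Its right side is homogeneous of degree two in $u$ and does not involve the perturbed matrix.

\begin{lemma}\label{lem:pert}
Fix $k$ and write $v=v_k$, $\beta=\beta_k$. Let $u\in\R^p$ with $|u|^2\le4K$, and let $\tilde G$ be the resolvent obtained on replacing $v$ by $\tilde v=v+u$. Put $\gamma=|u^\top Gu|+|u^\top G_ku|$. Then, with the integrand evaluated at $x+i\eta$,
\begin{multline*}
 \eta\int_J|\tr B(G-\tilde G)-2u^\top GBGv|\,dx\\
 \lesssim\sum_I|\beta_I|\{|I|\gamma_I\Lambda_u(I)\}^{1/2}+\sum_I\gamma_I\{|I||\beta_I|\Lambda_v(I)\}^{1/2}.
\end{multline*}
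\end{lemma}

\begin{proof}
Since $G-\tilde G=G(u\tilde v^\top+vu^\top)\tilde G$, the expression inside the modulus equals
\begin{equation}\label{eq:rem}
 (\tilde G\tilde v-Gv)^\top BGu+(\tilde Gu-Gu)^\top BGv .
\end{equation}
Let $\theta=|\beta|\gamma$, and consider $z\in\C^+$ with $\theta(z)\le1/25$. The identity $\beta(u^\top G_kv)^2=u^\top(G_k-G)u$ gives $|u^\top G_kv|^2\le\gamma/|\beta|$. With $\tilde\beta=(1+\tilde v^\top G_k\tilde v)^{-1}$, we get $|\beta/\tilde\beta-1|\le2\sqrt\theta+\theta\le1/2$. Moreover,
\begin{align*}
 \tilde G\tilde v-Gv&=\tilde\beta G_ku+(\tilde\beta/\beta-1)Gv,\\
 \tilde Gu-Gu&=(Gv-\tilde G\tilde v)\,v^\top G_ku-\tilde G\tilde v\;u^\top G_ku .
\end{align*}
We have $\im z\,|G_ku|^2\le\gamma$, $\im z\,|Gv|^2\le|\beta|$ and $\im z\,|\tilde G\tilde v|^2\le|\tilde\beta|$. Therefore
\begin{equation}\label{eq:small}
 \im z\,|\tilde G\tilde v-Gv|^2\lesssim|\beta|\theta,\qquad\im z\,|\tilde Gu-Gu|^2\lesssim\gamma\theta .
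\end{equation}

By (a), there is an absolute $\theta_0>0$ such that $\theta_I\le\theta_0$ implies $\theta\le1/25$ on $I+i|I|$. On a top interval, $|\beta_I|\le2$ and $\gamma_I\le8K/s_*$, so $\theta_I\le\theta_0$ if $C_*$ is large. For each $x\in J$, select the smallest $I\ni x$ with $\theta_I\le\theta_0$. The selected intervals cover $J$. We claim that each of them satisfies
\begin{equation}\label{eq:box}
 \eta\int_I|\tilde G\tilde v-Gv|^2dx\lesssim|I||\beta_I|^2\gamma_I,\qquad
 \eta\int_I|\tilde Gu-Gu|^2dx\lesssim|I||\beta_I|\gamma_I^2 .
\end{equation}
If $|I|=\eta$, this follows from \eqref{eq:small} and (a). If $|I|>\eta$, a child of $I$ has $\theta>\theta_0$, so $\theta_I\asymp1$ by (a). In this case apply (b) separately to $v^\top Gv$, $\tilde v^\top\tilde G\tilde v$, $u^\top Gu$ and $u^\top\tilde Gu$, and use \eqref{eq:small} at $z_I$. The two left sides of \eqref{eq:box} are then $\lesssim|I||\beta_I|$ and $\lesssim|I|\gamma_I$. This is \eqref{eq:box}, because $|\beta_I|\gamma_I\asymp1$. The lemma follows from \eqref{eq:rem}, \eqref{eq:box} and the Cauchy--Schwarz inequality.
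\end{proof}

\paragraph{Summation over the entries.}
Let $F^{jk}$ be obtained from $F$ by replacing $Z_{jk}$ with an independent copy $Z_{jk}'$. The Efron--Stein inequality \citep[Theorem~3.1]{BLM} and exchangeability give
\[
 \Var F\le\sum_{j,k}\E|F-F^{jk}|^2\one(|Z_{jk}|\le|Z_{jk}'|).
\]
Apply Lemma~\ref{lem:pert} with $u=n^{-1/2}(Z_{jk}'-Z_{jk})t_j$. On the event in the indicator,
\[
 |F-F^{jk}|\lesssim n^{-1/2}|Z_{jk}'|\,|t_j^\top y_k|+n^{-1}|Z_{jk}'|^2(R_{jk}+R_{jk}').
\]
Here $y_k=\eta\int\psi\,GBGv_k\,dx$, and $R_{jk},R_{jk}'$ are the two sums of the lemma with $u=t_j$. None of these depends on $Z_{jk}'$. For every unit vector $e$,
\[
 |e^\top y_k|\le\eta\int_J|Ge|\,|BGv_k|\,dx\le\{\pi\Lambda_{v_k}(J)\}^{1/2}.
\]
Hence $\sum_{j,k}|t_j^\top y_k|^2\lesssim\|B\|_F^2$ by \eqref{eq:mass}.

Fix $k$ and put $\rho_I=\im\av{\Sigma G(z_I)}$. By (d) and the Cauchy--Schwarz inequality,
\[
 \sum_jR_{jk}^2\lesssim\ell^2\sum_I|\beta_{k,I}|^2\Lambda(I).
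\]
For $R_{jk}'$, set $g_I=\{|I||\beta_{k,I}|\Lambda_{v_k}(I)\}^{1/2}$ and $P_{j,I}=\im t_j^\top(G+G_k)(z_I)t_j$. By (c) and the Cauchy--Schwarz inequality, $\sum_{I'\subseteq I}g_{I'}\lesssim\ell^{3/2}g_I$. The last bound in (d) therefore gives
\[
 R_{jk}'\lesssim\ell^{3/2}\Bigl\{\Lambda_{v_k}(J)^{1/2}+\sum_IP_{j,I}g_I\Bigr\}.
\]
Now $\sum_I|I|P_{j,I}\lesssim\ell$ and $\sum_jP_{j,I}\lesssim n\rho_I+|I|^{-1}$. Thus
\[
 \sum_jR_{jk}'^2\lesssim n\ell^3\Lambda_{v_k}(J)+\ell^4\sum_I(n\rho_I+|I|^{-1})|\beta_{k,I}|\Lambda_{v_k}(I).
\]
Collecting these estimates, we obtain
\begin{equation}\label{eq:ES}
 \Var F\lesssim\frac{\ell^3\|B\|_F^2}n+\frac{\ell^4}{n^2}\,\E\sum_{k,I}U_{k,I},
\end{equation}
where
\[
 U_{k,I}=|\beta_{k,I}|^2\Lambda(I)+(n\rho_I+|I|^{-1})|\beta_{k,I}|\Lambda_{v_k}(I).
\]

\paragraph{A high-probability event.}
Let $\zeta=1+\|Z\|^2/n$, so that $S\preceq\zeta\Sigma$.

\begin{lemma}\label{lem:good}
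We have $\E\zeta\lesssim1$. There is $C_0=C_0(\nu)\ge2$ such that, for $C_1$ large, the event
\[
 \mathcal G=\Bigl\{\zeta\le L,\quad\rho_I\le C_0\im W_{k,I}+\frac L{n|I|}\ \text{ for all }k,I\Bigr\}
\]
satisfies $\PP(\mathcal G^c)\lesssim n^{-2}$.
\end{lemma}

\begin{proof}
The theorem of \citet{Lat} gives $\E\|Z\|\lesssim\sqrt n+\sqrt p+(np\nu)^{1/4}\lesssim\sqrt n$. The norm is a convex $1$-Lipschitz function of independent entries bounded by $\sqrt n$. So $\PP(\|Z\|>\E\|Z\|+t\sqrt n)\le e^{-t^2/8}$ \citep[Theorem~6.10]{BLM}. This proves the assertions about $\zeta$.

We next show that, for a deterministic nonzero real $M\succeq0$,
\begin{equation}\label{eq:ball}
 \PP(Z_k^\top MZ_k\le c\tr M)\lesssim\exp(-c\tr M/\|M\|),\qquad c=c(\nu)>0 .
\end{equation}
We use Corollary~2.4 of \citet{RV}: for a vector $\varepsilon$ of independent random signs, any matrix $A$ and any vector $y$,
\[
 \PP(|A\varepsilon-y|<\|A\|_F/2)\le2\exp(-c\|A\|_F^2/\|A\|^2).
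\]
Let $x=Z_k-Z_k'$, with $Z_k'$ an independent copy. Then $\PP(|M^{1/2}Z_k|\le t)^2\le\PP(|M^{1/2}x|\le2t)$. By the Paley--Zygmund and Chebyshev inequalities, each $j$ belongs to $\mathcal S=\{j:1\le|x_j|\le8\sqrt\nu\}$ with probability at least $1/(32\nu)$. Since $\sum_jM_{jj}^2\le\|M\|\tr M$, Hoeffding's inequality gives $\sum_{j\in\mathcal S}M_{jj}\ge\tr M/(64\nu)$ outside an event of probability $\exp(-c\tr M/\|M\|)$. Condition on all $|x_j|$ and on the signs outside $\mathcal S$. Off that event, $M^{1/2}x=A\varepsilon-y$ with $\|A\|_F^2\gtrsim\tr M$ and $\|A\|^2\lesssim\|M\|$. This proves \eqref{eq:ball}.

Take $M=T\{\im G_k(z_I)\}T$, which is independent of $Z_k$. Then $n\im W_{k,I}=Z_k^\top MZ_k$, $\|M\|\le K/|I|$ and $n\rho_I\le\tr M+K/|I|$. If $\tr M\le L/(2|I|)$, the required inequality holds trivially. Otherwise it fails with conditional probability $O(e^{-cL/(2K)})$. A union bound over the $O(n^2)$ pairs $(k,I)$ completes the proof.
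\end{proof}

We always have $|\beta_{k,I}|+\rho_I\lesssim1/\eta\le n$. Hence $\sum U_{k,I}\lesssim n^3\ell\|B\|_F^2$, and $\mathcal G^c$ contributes $O(\ell^5\|B\|_F^2/n)$ to \eqref{eq:ES}. We now work on $\mathcal G$.

Call $I$ \emph{dense} if $n|I|\rho_I\ge2L$. For such $I$ we have $\im W_{k,I}\ge\rho_I/(2C_0)$ for all $k$. At $z=z_I$,
\[
 \sum_k|\beta_k|^2\im W_k=|I|\tr GSG^*\le\zeta|I|\tr G\Sigma G^*=\zeta n\rho_I .
\]
Consequently, for dense $I$,
\begin{equation}\label{eq:dense}
 \rho_I|\beta_{k,I}|\le2C_0,\qquad\frac1n\sum_k|\beta_{k,I}|^2\le\delta^{-2},\qquad\text{where }\delta=(2C_0\zeta)^{-1/2}.
\end{equation}
The second inequality also holds for top intervals.

Call $(k,I)$ \emph{resonant} if $|W_{k,I}|<\delta/4$. There are three cases.
\begin{itemize}
\item If $I$ is dense, \eqref{eq:dense} gives $\sum_kU_{k,I}\lesssim n\zeta\Lambda(I)+n\sum_k\Lambda_{v_k}(I)$.
\item If $I$ is not dense and $(k,I)$ is not resonant, then $n\rho_I+|I|^{-1}\lesssim L/\eta\le n/L$ and $|\beta_{k,I}|^2\lesssim\zeta\le L$. So $U_{k,I}\lesssim\zeta\Lambda(I)+n\Lambda_{v_k}(I)$.
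\item If $I$ is not dense and $(k,I)$ is resonant, we use (b). It gives $\Lambda(I)\lesssim\|B\|^2n|I|\rho_I\lesssim L\|B\|^2$ and $\Lambda_{v_k}(I)\lesssim\|B\|^2|I||\beta_{k,I}|$. So $U_{k,I}\lesssim L\|B\|^2|\beta_{k,I}|^2$.
\end{itemize}
By \eqref{eq:mass}, on $\mathcal G$,
\begin{equation}\label{eq:U}
 \sum_{k,I}U_{k,I}\lesssim n\zeta\ell\|B\|_F^2+L\|B\|^2\sum_{(k,I)\text{ resonant}}|\beta_{k,I}|^2 .
\end{equation}

\paragraph{Counting resonances.}
Fix $k$, and let $I$ be a maximal resonant interval. It is not a top interval, and its parent is not resonant. So $|\beta_{k,I}|^2\lesssim L$ by (a). By (c),
\[
 \sum_{I'\subseteq I}|\beta_{k,I'}|^2\le\sum_s\Bigl(\sum_{I'\subseteq I,\,|I'|=s}|\beta_{k,I'}|\Bigr)^2\lesssim\frac{\ell^2L|I|^2}{\eta^2}.
\]
Writing $n_I$ for the number of $k$ such that $(k,I)$ is resonant, we get
\begin{equation}\label{eq:res}
 \sum_{(k,I)\text{ resonant}}|\beta_{k,I}|^2\lesssim\frac{\ell^2L}{\eta^2}\sum_I|I|^2n_I .
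\end{equation}

Put $\bar W=1+\av{\Sigma G}$ and $\Delta_I=n^{-1}\sum_k|W_{k,I}-\bar W_I|^2$. Let $I^+$ be the smallest dense or top interval containing $I$. By \eqref{eq:dense} and Jensen's inequality, $n^{-1}\sum_k|W_{k,I^+}|^2\ge\delta^2$. Hence $|\bar W_{I^+}|+\Delta_{I^+}^{1/2}\ge\delta$. The intervals $I'$ with $I\subseteq I'\subsetneq I^+$ are not dense, so (a) gives
\[
 |\bar W_I-\bar W_{I^+}|\lesssim\sum_{I\subseteq I'\subsetneq I^+}\rho_{I'}\lesssim\frac L{n\eta}\le\frac1L .
\]
Since $\delta\ge(2C_0L)^{-1/2}$, the left side is at most $\delta/4$ for $n\ge n_0$. Every resonant pair therefore satisfies $|W_{k,I}-\bar W_I|+\Delta_{I^+}^{1/2}\ge\delta/2$. Squaring and summing over $k$, we obtain
\[
 n_I\lesssim nL\sum_{I'\supseteq I}\Delta_{I'},\qquad\text{and so}\qquad\sum_I|I|^2n_I\lesssim nL\sum_I|I|^2\Delta_I .
\]
At $z_I$ we have $\|TG_kT\|_F^2\le K\im\tr\Sigma G_k/|I|$. Thus \eqref{eq:Q} yields
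\[
 \E\Delta_I\lesssim\frac{\E\rho_I}{n|I|}+\frac1{(n|I|)^2}.
\]
By (d) and $\#\mathcal D\lesssim n$, it follows that $\sum_I|I|^2\E\Delta_I\lesssim\ell/n$. The expectation of \eqref{eq:res} on $\mathcal G$ is therefore $O(\ell^3L^2/\eta^2)$. Insert this in \eqref{eq:U} and \eqref{eq:ES}. Since $\E\zeta\lesssim1$ and $\ell\lesssim L$, we obtain \eqref{eq:goal}. This proves Proposition~\ref{prop:scale} and Theorem~\ref{thm:var}. \qed

\subsection{Proof of Theorem~\ref{thm:clt}}

(i) Enlarge $K$ so that all $f_a$ are supported in $[-K,K]$. Let $X_n$ be the vector in the statement. For $\epsilon\le1/2$, let $X_n^\epsilon$ be the same vector with each $f_a$ replaced by its Poisson integral at height $\epsilon$. Its coordinates are the centered variables $\sqrt n\,\cJ_{f_a}^\epsilon[\tr B_aG]$.

The Poisson integral is given by \eqref{eq:HS} with $\eta+\epsilon$ in place of $\eta$ in the denominator. Use Proposition~\ref{prop:scale} for $\eta\le\eta_0$, and Lemma~\ref{lem:apriori} with Cauchy's estimate for $\eta>\eta_0$. This gives
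\[
 \|X_n-X_n^\epsilon\|_{L^2}\lesssim\sum_a\int_0^{\eta_0}\omega_{f_a}(\eta)\log^5(e/\eta)\frac{d\eta}\eta+\epsilon\eta_0^{-6}.
\]
Thus $\|X_n-X_n^\epsilon\|_{L^2}\le\varrho(\epsilon)$, where $\varrho(\epsilon)\to0$. The function $\varrho$ depends only on $K$, the entry law, the $f_a$ and the bound in $(H_4)$.

For fixed $\epsilon$, Theorem~\ref{thm:res} gives $X_n^\epsilon\approx N(0,V_n^\epsilon)$, where $V_n^\epsilon$ is the matrix in the statement before the limit is taken. Indeed, the integrals can be approximated by Riemann sums, because $n\Gamma$ and $z\mapsto Y_n^B(z)\in L^2$ are locally Lipschitz uniformly in $n$.

To see that $V_n^\epsilon$ converges, fix $n$ and replace $(p,n,\Sigma,B_a)$ by
\[
 (mp,\ mn,\ I_m\otimes\Sigma,\ m^{-1/2}I_m\otimes B_a).
\]
This changes neither $V_n^\epsilon$ nor the constants in our assumptions. As $m\to\infty$, the smoothed vectors at heights $\epsilon$ and $\epsilon'$ converge jointly to Gaussian vectors with covariances $V_n^\epsilon$ and $V_n^{\epsilon'}$. By Fatou's lemma and Theorem~\ref{thm:var}, these limits are bounded in $L^2$, and their distance is at most $\varrho(\epsilon)+\varrho(\epsilon')$. Hence $\|V_n^\epsilon-V_n^{\epsilon'}\|\lesssim\varrho(\epsilon)+\varrho(\epsilon')$, uniformly in $n$. So $V_n$ exists and is bounded and nonnegative definite. Letting first $n\to\infty$ and then $\epsilon\to0$ in the characteristic functions proves (i).

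(ii) Use the extension $\tilde f(x+i\eta)=\chi(\eta)\sum_{j\le13}f^{(j)}(x)(i\eta)^j/j!$, for which $|\bar\partial\tilde f|\lesssim\|f\|_{C^{14}}\eta^{13}$. If $h$ is analytic off $\R$ and $h(\bar z)=\overline{h(z)}$, Stokes' theorem gives
\[
 \cJ_f^\epsilon[h]=\frac2\pi\re\int_{\C^+}\bar\partial\tilde f(z)\,h(z+i\epsilon)\,dx\,d\eta .
\]
Both $\sqrt n\,\E\tr B(G-\Pi)$ and $\sqrt n\mu_B$ are $O(\eta^{-13})$ on the support of $\tilde f$. For the first this is Lemma~\ref{lem:apriori}. For the second it follows from \eqref{eq:D}, $\|q\|_F\le\sqrt n$ and the resulting bound $\|w\|_F\lesssim\eta^{-6}$. We may therefore let $\epsilon\downarrow0$. In particular,
\begin{equation}\label{eq:bias}
 \sqrt n\,|\E\tr\{f(S)B\}-\Theta_n(f,B)|\lesssim\|f\|_{C^{14}} .
\end{equation}
The difference of the two functions tends to zero pointwise by Theorem~\ref{thm:res}. Dominated convergence gives (ii). \qed

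\subsection{Proofs of Corollary~\ref{col:pop} and Proposition~\ref{prop:sharp}}

\paragraph{Proof of Corollary~\ref{col:pop}.}
Take $B_a=n^{-1/2}g_a(\Sigma)$. Under the stated conditions, $\sqrt n\mu_{B_a}$ and $n\Gamma$ are rational expressions in $z$, $z'$, $p/n$, $\um$ and integrals against the spectral distribution of $\Sigma$. They therefore converge at nonreal points. So $V_n^\epsilon$ converges for each $\epsilon$, and $V_n$ converges by the uniformity in Theorem~\ref{thm:clt}. This proves (i).

For (ii), Theorem~\ref{thm:res} gives the finite-dimensional Gaussian limits at nonreal points. Given a compact set $\mathcal C\subset\C\setminus\mathcal K$, choose $\chi_0\in C_c^\infty(\R)$ equal to one on $\mathcal K$, with support disjoint from $\mathcal C$. Apply Theorem~\ref{thm:var} and \eqref{eq:bias} to the real and imaginary parts of $\chi_0(x)/(x-z)$. The localized processes are then bounded in $L^2$, uniformly for $z\in\mathcal C$ and large $n$. The mean value inequality and Montel's theorem give tightness. By continuity, the values at nonreal points determine the limit and show that it is Gaussian. \qed

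\paragraph{Proof of Proposition~\ref{prop:sharp}.}
(i) In this spiked model, \citet{Paul} proved that $\sqrt n(\lambda_1-27/8)$ has a nondegenerate centered Gaussian limit, and that $(u_1^\top e_1)^2$ converges to a positive constant. By interlacing, the other eigenvalues are at most $9/4+o_\PP(1)$. For $0<\alpha\le1$, let $f$ be supported in $[3,4]$, equal to $|x-27/8|^\alpha$ near $27/8$, and smooth elsewhere. Then
\[
 n^{\alpha/2}\tr\{f(S)B\}\Rightarrow c\,|\xi|^\alpha,\qquad c>0,\quad\xi\sim N(0,1).
\]
For $\alpha=1$ the limit is not Gaussian. For $\alpha<1$ the fluctuations of $\sqrt n\tr\{f(S)B\}$ are of order $n^{(1-\alpha)/2}$.

(ii) Let $f(x)=x$ near $1$. With probability tending to one, $\sqrt n\tr\{f(S)B\}=n^{-1/2}\sum_kZ_{1k}^2$. By the converse to the classical CLT, this sum is tight after centering only if $\Var Z_{11}^2<\infty$. \qed

\end{document}
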